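# Nuclearity and exactness of Toeplitz algebras of product systems: a classification of the monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the submonoids of countable groups over which nuclearity, or exactness, passes from the coefficient algebra of a product system to the core of its Toeplitz algebra. For arbitrary systems, the condition is that principal right ideals are nested or disjoint. For proper systems it is finite alignment. For full systems of Hilbert bimodules it is topological: every connected left ideal has first Betti number at most one. The same answers hold for the Toeplitz algebra itself whenever the full semigroup C\*-algebra is nuclear.

## 1. Introduction

Let $P$ be a submonoid of a countable group $G$. A *product system* $E$ over $P$ with coefficient algebra $A$ is a family of $A$-correspondences $E_p$, with $E_e=A$, nondegenerate left actions $\varphi_p$, and associative isomorphisms $E_p\otimes_AE_q\cong E_{pq}$ [Fo, KLS]. Its *Toeplitz algebra* $\mathcal T$ is generated by the creation operators on $\bigoplus_pE_p$. Its *core* $\mathcal B$ is the fixed-point algebra of the gauge coaction.

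We call $E$ *full* if each $E_p$ is a full module, *proper* if $\varphi_p(A)\subset\mathbb K(E_p)$ for all $p$, and *of bimodule type* if $\varphi_p(A)\supset\mathbb K(E_p)$ for all $p$. Systems of Hilbert bimodules are of bimodule type.

For $P=\mathbb N$, the algebra $\mathcal T$ is nuclear, or exact, if and only if $A$ is [DS, Ka]. How far this extends is the subject of [KLS] and [KP]. The best previous results are as follows.

* The equivalence holds for cores of compactly aligned systems over right LCM monoids [KKLL]. For quasi-lattice orders, [RRS] obtains nuclearity of $\mathcal T$ for such systems when $A$ is nuclear and an associated groupoid is amenable.
* Katsoulis, Laca and Sehnem [KLS] treat systems of bimodule type under a spanning hypothesis, which they verify for full systems over abelian, $ax+b$ and Baumslag–Solitar monoids. Their exactness theorem needs a further independence hypothesis. Their nuclearity theorem for $\mathcal T$ over $BS^+(m,n)$ needs $\gcd(m,n)=1$.
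* Kakariadis and Paraskevas [KP] prove the exactness statement for compactly aligned systems over finitely aligned submonoids of exact groups. They prove the nuclearity statement when $G$ is amenable and each $pP\cap qP$ is a finite *disjoint* union of principal ideals. They also give a system over $\mathbb N^2$ with $A=\mathbb C$ and $\mathcal T$ not exact.

We give necessary and sufficient conditions. For a left ideal $L\subset P$, let $|L|$ be the simplicial complex whose simplices are the finite subsets of $L$ in which any two elements $x,y$ satisfy $x\in Py$ or $y\in Px$. Call $L$ *connected* if $|L|$ is connected, and put $b_1(L)=\dim H^1(|L|;\mathbb R)$.

**Theorem A.** *Fix a row of this table.*

| | Class of product systems | Condition on $P$ |
|---|---|---|
| (1) | all systems | any two principal right ideals are nested or disjoint |
| (2) | proper systems | each $pP\cap qP$ is a finite, possibly empty, union of principal right ideals ($P$ is *finitely aligned*) |
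| (3) | full systems of bimodule type | $b_1(L)\le1$ for every connected left ideal $L$ |

*If $P$ satisfies the condition, then for every system in the class, $\mathcal B$ is nuclear (respectively exact) if and only if $A$ is.*

*If $P$ does not satisfy it, the class contains a system with $A$ separable and AF for which $\mathcal B$ is not exact. In row (1) one can take $A=\mathbb C$, and in row (3) one can take Hilbert bimodules.*

Let $C_s^*(P)$ be Li's full semigroup C\*-algebra [Li, CELY].

**Theorem B.** *Suppose that $C_s^*(P)$ is nuclear. Then for every product system over $P$, the algebra $\mathcal T$ is nuclear (respectively exact) if and only if $\mathcal B$ is. Hence Theorem A holds with $\mathcal T$ in place of $\mathcal B$.*

The hypothesis holds if $P$ embeds in an amenable group, and it is strictly weaker [DL]. For right LCM monoids it is equivalent to nuclearity of $C^*_\lambda(P)$ [CELY, Theorem 5.6.44], so there it is necessary for the nuclearity statement: take $E_p=\mathbb C$.

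**Corollary C.** *Consider the assertion "$\mathcal T$ is nuclear (respectively exact) if and only if $A$ is".*

1. *It holds for all full systems of bimodule type over every Baumslag–Solitar monoid.*
2. *It holds for all such systems over the right-angled Artin monoid of a finite graph if and only if the graph is chordal. In particular it fails for $\mathbb F_2^+\times\mathbb F_2^+$.*
3. *It holds for all proper systems over the $ax+b$ monoid of the ring of integers of a number field if and only if the class number is one.*
4. *It fails for a non-full system of Hilbert bimodules over $\mathbb N^3$.*

Sufficiency in row (1) follows from [KKLL], and the positive exactness statement in row (2) is in [KP] for exact $G$. We reprove both along the way. The new results are both directions of row (3), nuclearity for all finitely aligned monoids in row (2), necessity for arbitrary $P$ in rows (1) and (2), and Theorem B. The main work is in Section 4.

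## 2. Preliminaries

A product $XY$ of spaces of operators always means the closed linear span of the products.

Fix one of the two properties, nuclearity or exactness, and call a C\*-algebra *good* if it has that property. We use these standard facts [BO, Bl].

* Goodness passes to quotients, hereditary subalgebras, Morita equivalent algebras, split extensions, and tensor products with commutative algebras. Exactness passes to all subalgebras.
* An algebra is good if each finite subset of a dense subspace lies in a good subalgebra.
* The full group algebra $C^*(\mathbb F_2)$ is residually finite-dimensional and not exact.
* An increasing net of injective von Neumann algebras generates an injective one.
* A C\*-algebra $C$ is nuclear if and only if all its factor representations generate injective factors. (For sufficiency, an irreducible representation of $C\otimes_{\max}C'$ is factorial on $C$, and injective factors are semidiscrete.)

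**Lemma 2.1.** *Let $C\subset\mathbb B(H)$ be a good C\*-algebra, and let $X$ be a closed subspace with $CX\subset X$, $XC\subset X$ and $X^*X\subset C$. Then $C^*(C,X)$ is good.*

*Proof.* It is a quotient of the Toeplitz algebra of the single $C$-correspondence $X$, which is good by [Ka, Theorems 7.1 and 7.2]. ∎

### The Fock representation

Preorder $G$ by $g\le h$ if $g^{-1}h\in P$. Inducing a faithful representation of $A$, we represent $\mathcal T$ faithfully on $\mathcal H=\bigoplus_{s\in P}\mathcal H_s$, where $\mathcal H_s$ is induced from $E_s$. Put $\mathcal H_g=0$ for $g\notin P$. For $Z\subset G$, let $Q_Z$ be the projection onto $\bigoplus_{s\in Z}\mathcal H_s$. These projections generate a commutative C\*-algebra $D$. The creation operator of $\xi\in E_p$ satisfies
$$t(\xi)Q_Z=Q_{pZ}\,t(\xi).\tag{2.1}$$

Put $T_p=t(E_p)$, identify $T_e$ with $A$, and put $K_p=T_pT_p^*\cong\mathbb K(E_p)$. An element $k\in K_p$ acts as $k\otimes1$ on $E_r$ if $r\in pP$, and as zero otherwise. The algebra $K_p$ is Morita equivalent to an ideal of $A$, so it is good if $A$ is. Since $T_pT_p^*T_p=T_p$,
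$$K_pK_r=K_r=K_rK_p\qquad(p\le r).\tag{2.2}$$
In particular, $K_p$ depends only on $pP$.

For $x\le y$ in $G$, put $T_{xy}=T_{x^{-1}y}$ and $T_{yx}=T_{xy}^*$; double subscripts of this kind denote pairs. This is consistent, because a unit $u\in P$ satisfies $T_u^*=T_u^*T_uT_{u^{-1}}\subset T_{u^{-1}}$, and hence $T_u^*=T_{u^{-1}}$.

A *path* in a preordered set is a finite sequence whose consecutive terms are comparable. For a path $\gamma=(g_0,\dots,g_m)$ in $G$, put $T_\gamma=T_{g_0g_1}\cdots T_{g_{m-1}g_m}$. The spectral subspace $\mathcal T^g$ is the closed span of the $T_\gamma$ over paths from $e$ to $g$, and $\mathcal B=\mathcal T^e$.

If $\gamma$ is a loop at $e$, its elements move $\mathcal H_s$ successively through the spaces $\mathcal H_{g_i^{-1}s}$. Hence
$$T_\gamma\text{ vanishes on }\mathcal H_s\text{ unless }s\in S_\gamma:=\textstyle\bigcap_ig_iP.\tag{2.3}$$

Since $\mathcal B=\mathcal BA$, restriction to $E_e$ maps $\mathcal B$ onto $A$. So $A$ is good whenever $\mathcal B$ is. For the converse we enlarge the core. As $D$ commutes with $\mathcal B$, the space $\widetilde{\mathcal B}=\mathcal BD$ is a C\*-algebra containing $\mathcal B$.

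**Lemma 2.2.** *If $\widetilde{\mathcal B}$ is good, so is $\mathcal B$.*

*Proof.* Only nuclearity needs an argument. Let $\pi$ be a factor representation of $\mathcal B$. For $Z\subset P$, consider the ideal $I_Z=\{b\in\mathcal B:bQ_Z=0\}$. We have $I_P=0$ and $I_{Z\cup Z'}=I_Z\cap I_{Z'}$. Since $\ker\pi$ is prime, the sets $Z$ with $\pi(I_Z)\ne0$ form a proper ideal of subsets of $P$. Choose an ultrafilter $\omega$ containing none of them. Then $\|\pi(b)\|\le\|bQ_Z\|$ for $Z\in\omega$.

For a finite partition $(Z_i)$ of $P$, send $\sum_ib_iQ_{Z_i}$ to $\pi(b_j)$, where $Z_j\in\omega$. This is a well-defined contractive \*-homomorphism. It extends $\pi$ to a representation of $\widetilde{\mathcal B}$ with the same range, so $\pi(\mathcal B)''$ is injective. ∎

## 3. Sufficiency in rows (1) and (2)

Let $P$ be finitely aligned. An element $r$ of a right ideal $S$ is *minimal* if $s\in S$ and $s\le r$ imply $r\le s$. An irredundant finite generating set of a right ideal consists of minimal elements. Call $E$ *compactly aligned* (compare [Fo, KP]) if
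$$K_pK_qQ_{rP}\subset K_r\quad\text{whenever $r$ is minimal in }pP\cap qP.$$

Under condition (1), every system is compactly aligned, by (2.2). Proper systems are also compactly aligned. Indeed, properness gives $AQ_{sP}\subset K_s$, so for $r=ps$ we have $K_pQ_{rP}=T_pAQ_{sP}T_p^*\subset K_r$. Both rows therefore follow from the next result.

**Proposition 3.1.** *If $P$ is finitely aligned, $E$ is compactly aligned and $A$ is good, then $\mathcal B$ is good.*

*Proof.* Partition $pP\cap qP$ into finitely many sets $Z_i\subset r_iP$, with $r_i$ minimal in $pP\cap qP$. Then
$$K_pK_q\subset\textstyle\sum_iK_{r_i}Q_{Z_i}.\tag{3.1}$$
So $T_p^*T_q=T_p^*K_pK_qT_q$ lies in the closed span of the spaces $T_{p^{-1}r_i}T_{q^{-1}r_i}^*D$. Using this and (2.1), we can move all adjoints in a monomial to the right without changing its degree. Therefore
$$\widetilde{\mathcal B}=\overline{\operatorname{span}}\{K_pD:p\in P\}.$$
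We show that this algebra is good and apply Lemma 2.2.

*Nuclearity.* Let $\pi$ be a factor representation of $\widetilde{\mathcal B}$. The central multipliers in $D$ act as scalars. Put $\Lambda=\{p:\pi(K_p)\ne0\}$.

By (3.1), $J_p=\overline{\operatorname{span}}\{K_rD:r\ge p\}$ is an ideal, and $J_p=K_pJ_p$ by (2.2). In a factor representation, an ideal acts either as zero or nondegenerately. Hence $\pi(K_p)$ is nondegenerate for $p\in\Lambda$.

For $p,q\in\Lambda$ it follows that $\pi(K_pK_q)\ne0$, so $\Lambda$ is directed by (3.1). If $p\le r$ in $\Lambda$, then (2.2) and nondegeneracy give $\pi(K_p)\subset\pi(K_r)''$. Thus $\pi(\widetilde{\mathcal B})''$ is generated by the increasing net of injective algebras $\pi(K_r)''$, $r\in\Lambda$. It is therefore injective.

*Exactness.* For a finite nonempty $I\subset P$, put $S_I=\bigcap_{p\in I}pP$. This right ideal is finitely generated. Let $C_I$ be the closed span of the elements $wd$, where $d\in D$ and $w$ is a product of elements of the $K_p$, $p\in I$, in which every $p\in I$ is used. This is a C\*-algebra, and $C_IC_J\subset C_{I\cup J}$.

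We claim that $wQ_{rP}\in K_r$ when $r$ is minimal in $S_I$. This is clear for one factor. Write $w=w'k$, where $k\in K_q$ and $w'$ uses the index set $I'$. Choose a minimal $r'\in S_{I'}$ with $r'\le r$. Then $r$ is minimal in $r'P\cap qP\subset S_I$. By induction and compact alignment, $wQ_{rP}=(w'Q_{r'P})kQ_{rP}\in K_r$.

Partitioning $S_I$, we see that $C_I$ embeds in a finite direct sum of quotients of algebras $K_r\otimes D$. So it is exact.

If $C$ and $J$ are exact subalgebras with $CJ\subset J$, then $C+J$ is exact (see also [KP]). Indeed, it is a quotient of $\{(c,c+j):c\in C,\ j\in J\}$, a split extension of $C$ by $J$. For a finite $F\subset P$, add the algebras $C_I$, $I\subset F$, in order of decreasing $|I|$. Their sum is exact and contains $K_pD$ for all $p\in F$. ∎

## 4. Sufficiency in row (3)

Let $W$ be a preordered set, and let $|W|$ be the complex of its finite chains. Connectedness, $\pi_1$ and real cohomology refer to this complex. A *lower set* is a downward closed subset. The lower set ${\downarrow}y=\{x:x\le y\}$ is contractible, and components of lower sets are lower sets.

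For lower sets we have $|U\cup V|=|U|\cup|V|$, so the Mayer–Vietoris sequence applies. If $U,V$ are connected and $U\cap V$ has $k\ge1$ components, it gives
$$\dim\ker\big(H^1(U\cup V)\to H^1(U)\oplus H^1(V)\big)=k-1,\tag{4.1}$$
with infinite dimension if $k$ is infinite.

Call $W$ *thin* if every connected lower set has $b_1\le1$. Lower sets of a thin set are thin. Inversion identifies left ideals of $P$ with lower sets of $P^{-1}={\downarrow}e$. So condition (3) says that $P^{-1}$ is thin.

A *diagram* over $W$ consists of Hilbert spaces $H_x$ and, for comparable $x,y$, closed subspaces $X_{xy}=X_{yx}^*\subset\mathbb B(H_y,H_x)$. Writing $A_x=X_{xx}$, we require that for $x\le y\le z$,
$$X_{xy}X_{yz}=X_{xz},\qquad X_{yx}X_{xy}=A_y,\qquad X_{xy}X_{yx}\subset A_x.\tag{4.2}$$
The first two identities give
$$X_{zx}X_{xx'}=X_{zx'}\quad\text{whenever $x,x'\le z$ are comparable.}\tag{4.3}$$

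For a path $\gamma$ from $x$ to $y$, let $X_\gamma$ be the product of the spaces along $\gamma$. Then $X_\gamma X_\gamma^*$ and $X_\gamma^*X_\gamma$ are ideals of $A_x$ and $A_y$, and $X_\gamma X_\gamma^*X_\gamma=X_\gamma$. The *algebra of the diagram* is the closed span $\mathcal L\subset\mathbb B(\bigoplus_xH_x)$ of all $X_\gamma$.

**Theorem 4.1.** *If $W$ is thin and every $A_x$ is good, then $\mathcal L$ is good.*

We first treat finite partially ordered sets, by removing a maximal element.

### 4.1. Finite posets

Let $N$ be a finite thin poset with a diagram. Let $y$ be maximal, put $N'=N\setminus\{y\}$, and let $\mathcal L'$ be the algebra of the restricted diagram. Let $V_1,\dots,V_k$ be the components of $\{x:x<y\}$.

Call $V_j$ *taut* if $H^1(U)\to H^1(V_j)$ is injective for every connected lower set $U$ with $V_j\subset U\subset N'$.

**Lemma 4.2.** *After renumbering, $V_2,\dots,V_k$ are taut and lie in distinct components of $N'$.*

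*Proof.* Let $U'\subset N'$ be a lower set containing $V=\bigcup V_j$. Suppose it has $c$ components, each meeting $V$. Mayer–Vietoris for $U'$ and ${\downarrow}y$ gives
$$k-c+\dim\ker\big(H^1(U')\to H^1(V)\big)=b_1(U'\cup\{y\})\le1.\tag{4.4}$$
Let $N_j$ be the component of $N'$ containing $V_j$. Whenever $V_j$ is not taut, choose a connected lower set $U_j$ with $V_j\subset U_j\subset N_j$, and a nonzero $c_j\in H^1(U_j)$ vanishing on $V_j$.

Suppose first that the $N_j$ are distinct. If $V_i$ and $V_j$ were both non-taut, with $i\ne j$, then $U'=V\cup U_i\cup U_j$ would violate (4.4). This settles the first case.

Otherwise, (4.4) for $U'=\bigcup N_j$ shows that there is exactly one coincidence, say $N_1=N_2$. Each $V_j$ with $j\ge3$ is taut, since otherwise $U'=V\cup N_1\cup U_j$ would violate (4.4).

Suppose that neither $V_1$ nor $V_2$ is taut, and take $U'=V\cup U_1\cup U_2$. If $U_1$ and $U_2$ were disjoint, the kernel in (4.4) would have dimension at least two. So they meet and $k-c=1$. Hence
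$$H^1(U_1\cup U_2)\to H^1(V_1)\oplus H^1(V_2)$$
is injective. By (4.1), $U_1\cap U_2$ is connected, so $b_1(U_1\cap U_2)\le1$. There are therefore scalars $(\lambda_1,\lambda_2)\ne(0,0)$ such that $\lambda_1c_1$ and $\lambda_2c_2$ agree on $U_1\cap U_2$. They glue to a nonzero class on $U_1\cup U_2$ that vanishes on $V_1$ and $V_2$. This contradicts injectivity. ∎

**Lemma 4.3.** *If $V_j$ is taut and $v\in V_j$, then $X_{yv}\mathcal L'X_{vy}\subset A_y$.*

*Proof.* Let $\gamma=(v=x_0,\dots,x_m)$ be a path in $N'$, and put $U=V_j\cup\bigcup_i{\downarrow}x_i$. This is a connected lower set. By induction on $m$ we construct spaces $Z_x$, $x\in U$, each of the form $X_\delta$ for a path $\delta$ from $y$ to $x$, such that:

* (a) $Z_xX_{xx'}=Z_{x'}$ for comparable $x,x'\in U$;
* (b) $Z_x\subset X_{yx}$ for $x\in V_j$;
* (c) $Z_{x_m}=X_{yv}X_\gamma$.

For $m=0$, take $Z_x=X_{yx}$ and use (4.3).

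Now append a vertex $z$ to $\gamma$. If $z\in U$, the same family works. Otherwise $x_m<z$. Tautness, applied to $U\cup{\downarrow}z$, and (4.1) show that $U\cap{\downarrow}z$ is connected.

For $x\le x'$ in $U\cap{\downarrow}z$, we have $Z_xX_{xz}=Z_xX_{xx'}X_{x'z}=Z_{x'}X_{x'z}$. So $Y=Z_xX_{xz}$ does not depend on $x\in U\cap{\downarrow}z$. Define
$$Z'_x=YY^*Z_x\quad(x\in U),\qquad Z'_x=YX_{zx}\quad(x\le z).$$
The two definitions agree on the overlap. Indeed, $I=X_{xz}X_{zx}$ and $I'=Z_x^*Z_x$ are ideals of $A_x$, so
$$YY^*Z_x=Z_xII'=Z_xI'I=Z_xI=YX_{zx}.$$

Property (a) holds on $U$ by induction and on ${\downarrow}z$ by (4.3), and every comparable pair lies in one of these two sets. Property (b) holds because $YY^*\subset A_y$. Finally $Z'_z=Y=Z_{x_m}X_{x_mz}$, which is (c).

If $\gamma$ is a loop at $v$, then (b) and (c) give $X_{yv}X_\gamma X_{vy}\subset X_{yv}X_{vy}=A_y$. Only such loops contribute to $X_{yv}\mathcal L'X_{vy}$. ∎

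*Proof of Theorem 4.1 for finite posets.* By induction on the number of elements, $C_0=\mathcal L'\oplus A_y$ is good. If $k=0$, then $\mathcal L=C_0$. Otherwise number the $V_j$ as in Lemma 4.2, choose $v_j\in V_j$, and put
$$Z=\overline{\textstyle\sum_{j\ge2}\mathcal L'X_{v_jy}}.$$
This is a $C_0$-bimodule. The algebra $\mathcal L'$ has no entries between different components of $N'$, so Lemma 4.3 gives $Z^*Z\subset A_y$. By Lemma 2.1, $C_1=C^*(C_0,Z)$ is good. It is the closed span of $C_0,Z,Z^*$ and $ZZ^*$, so its $(y,y)$ corner is $A_y$.

We add the remaining bimodule in the opposite direction. Put $X=C_1X_{yv_1}C_1$. Since
$$X_{v_1y}C_1X_{yv_1}=X_{v_1y}A_yX_{yv_1}\subset A_{v_1},$$
we have $X^*X\subset C_1$. So $C^*(C_1,X)$ is good, again by Lemma 2.1. By (4.3) and connectedness, $X_{xy}\subset\mathcal L'X_{v_jy}$ for all $x\in V_j$. Hence $C^*(C_1,X)=\mathcal L$. ∎

### 4.2. Reduction to finite posets

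A finite subset of a thin set need not be thin, so we use a finite model built from components of intersections.

*Proof of Theorem 4.1 in general.* For a finite $F\subset W$, let $\mathcal L_F$ be generated by the spaces $X_{ix}X_{xj}$ with $i,j\in F$ and $x\le i,j$ in $W$. These algebras increase with $F$ and have dense union in $\mathcal L$. It suffices to show that each is good.

*The finite poset.* For $x\in\bigcup_{i\in F}{\downarrow}i$, let $V(x)$ be the component of $x$ in
$$\textstyle\bigcap\{{\downarrow}i:i\in F,\ x\le i\}.$$
Let $N$ be the set of all $V(x)$, ordered by inclusion. By (4.1) and thinness, the intersection of two connected lower sets has at most two components. Hence $N$ is finite.

If $x\in V(x')$, then $V(x)\subset V(x')$. So $V(x)$ is the smallest member of $N$ containing $x$, and $x\mapsto V(x)$ preserves order. Also $V(i)={\downarrow}i$ for $i\in F$.

*It is thin.* Let $O\subset N$ be a connected lower set. The union $U$ of its members is a connected lower set of $W$, and $x\mapsto V(x)$ maps $U$ to $O$. We show that the induced map $H^1(O)\to H^1(U)$ is injective.

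Suppose that a cocycle $c$ on $O$ satisfies $c(V(x),V(x'))=f(x')-f(x)$ for comparable $x,x'\in U$. For $V\in O$, the function $x\mapsto f(x)+c(V(x),V)$ takes equal values at comparable points of $V$. It is therefore a constant $g(V)$. For $V\subset V'$ we get $c(V,V')=g(V')-g(V)$, so $c$ is a coboundary. Thus $b_1(O)\le b_1(U)\le1$.

*A diagram over $N$.* For $V\in N$, put $F_V=\{i\in F:V\subset{\downarrow}i\}$. For $i,j\in F_V$, put $Y^V_{ij}=X_{ix}X_{xj}$ with $x\in V$. By (4.3) and connectedness, this does not depend on $x$. By (4.2),
$$Y^V_{ii}=A_i,\qquad Y^V_{ij}Y^V_{jl}\subset Y^V_{il},$$
with equality if $j\in\{i,l\}$. If $V\subset V'$, then $F_{V'}\subset F_V$, and $Y^{V'}_{ij}=Y^V_{ij}$ for $i,j\in F_{V'}$. Matrix multiplication now verifies (4.2) for
$$\widehat H_V=\bigoplus_{i\in F_V}H_i,\qquad\widehat X_{VV'}=\big(Y^V_{ij}\big)_{i\in F_V,\ j\in F_{V'}}\quad(V\subset V').$$

Fix $x\in V$, and let $R$ be the space of rows $(X_{xi})_{i\in F_V}$. Then $\widehat X_{VV}=R^*R$ is Morita equivalent to the ideal $RR^*$ of $A_x$, so it is good. By the finite case, the algebra $\widehat{\mathcal L}$ of this diagram is good.

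Regard elements of $\widehat{\mathcal L}$ as matrices indexed by the pairs $(V,i)$ with $i\in F_V$. The coordinate projections are multipliers, and all entries lie in $\mathcal L_F$. The corner on the indices $({\downarrow}i,i)$, $i\in F$, contains each $Y^V_{ij}$: multiply along the indices $({\downarrow}i,i)$, $(V,i)$, $(V,j)$, $({\downarrow}j,j)$. So this corner is $\mathcal L_F$, which is therefore good. ∎

### 4.3. Application to the core

Assume condition (3). Let $E$ be full and of bimodule type, with $A$ good. For a nonempty $Z\subset P$, let $W_Z$ be the set of lower bounds of $Z$ in $G$. It contains $e$. It is a lower set of $sP^{-1}$ for any $s\in Z$, so it is thin.

For $x,y\in W_Z$, put $H_x=Q_{x^{-1}Z}\mathcal H$ and, when $x,y$ are comparable, let $X_{xy}$ be the closure of $T_{xy}|_{H_y}$. This is a diagram. The first identity in (4.2) comes from the multiplication of $E$, and the second from fullness. For the third, put $p=x^{-1}y$. Bimodule type gives $K_p\subset AQ_{pP}$, and $x^{-1}Z\subset pP$.

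Each $A_x$ is a quotient of $A$. By Theorem 4.1, the $(e,e)$ corner of the algebra of this diagram is good. That corner is
$$\mathcal B_Z=\overline{\operatorname{span}}\{T_\gamma Q_Z:\gamma\text{ a loop at }e,\ Z\subset S_\gamma\}\subset\widetilde{\mathcal B}.$$

Take finitely many loops $\gamma_i$ at $e$ and sets $Z_i\subset P$. Let $Z$ run over the atoms of the finite partition of $P$ generated by the $S_{\gamma_i}$ and the $Z_i$. By (2.3), all the spaces $T_{\gamma_i}Q_{Z_i}$ lie in the good subalgebra $\bigoplus_Z\mathcal B_Z$. Hence $\widetilde{\mathcal B}$ is good, and so is $\mathcal B$ by Lemma 2.2. ∎

## 5. Necessity of the three conditions

As in the example over $\mathbb N^2$ in [KP], the obstruction will be $C^*(\mathbb F_2)$. Fix unitaries $u_1,u_2$ on a separable Hilbert space $H$ that generate this algebra. On $\mathbb C^3\otimes H$, put
$$w=\operatorname{diag}(1,u_1,u_2),\qquad R_1=M_3\otimes1,\qquad R_2=wR_1w^*.$$
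Then $C^*(R_1,R_2)=M_3(C^*(u_1,u_2))$, which is not exact. In each row we find a subalgebra of $\mathcal B$ with a non-exact quotient.

### Row (1)

Let $p,q\in P$ be incomparable, with a common upper bound $r$. Consider the four-element poset with $0<a<1$ and $0<b<1$. Define an order-preserving map $f$ on $G$ by giving it the value $a$ on $pP\setminus qP$, the value $b$ on $qP\setminus pP$, the value $1$ on $pP\cap qP$, and $0$ elsewhere. Put
$$H_{ii}=\mathbb C,\quad H_{0a}=H_{0b}=\mathbb C^3,\quad H_{a1}=H_{b1}=H,\quad H_{01}=\mathbb C^3\otimes H.$$
For $i\le j\le l$, let $H_{ij}\otimes H_{jl}\to H_{il}$ be the obvious unitary, except that $H_{0b}\otimes H_{b1}\to H_{01}$ is $w$. These maps are associative, since there is no chain of four distinct elements.

Choose as reference vectors $1\in\mathbb C$, the first basis vector of $\mathbb C^3$, a unit vector of $H$, and the tensor product of the last two. The multiplication maps preserve them. Using these vectors, form the infinite tensor products
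$$E_s=\bigotimes_{g\in G}H_{f(g),f(gs)}\qquad(s\in P).$$
Multiply the $g$-th factor of $E_s$ with the $gs$-th factor of $E_{s'}$. This gives associative unitaries $E_s\otimes E_{s'}\to E_{ss'}$, and so a product system with $A=\mathbb C$.

Put reference vectors in all factors except $g=e$. This embeds $H_{0a}$ in $E_p$, $H_{0b}$ in $E_q$, and $H_{01}$ in $E_r$. The resulting copies of $M_3$ in $K_p$ and $K_q$ leave $H_{01}$ invariant and act on it as $R_1$ and $R_2$. So $\mathcal B$ is not exact.

### Row (2)

Suppose that $S=pP\cap qP=\{s_1,s_2,\dots\}$ is not finitely generated. Then $p$ and $q$ are incomparable. The function $n(r)=\min\{n:s_n\le r\}$ on $S$ reverses order and is unbounded.

Put $R=C^*(R_1,R_2)$. Choose ideals $J_1\supset J_2\supset\cdots$ of finite codimension in $R$ with zero intersection. Define
$$A_g=\begin{cases}R_1,&g\in pP\setminus qP,\\R_2,&g\in qP\setminus pP,\\R/J_{n(g)},&g\in S,\\\mathbb C,&\text{otherwise.}\end{cases}$$
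The inclusions and quotient maps give compatible unital homomorphisms $\theta_{g,h}:A_g\to A_h$ for $g\le h$.

Let $A$ be the $c_0$-sum of the finite-dimensional algebras $A_g$, $g\in G$. Define nondegenerate endomorphisms by $\alpha_s(a)_{gs}=\theta_{g,gs}(a_g)$. They satisfy $\alpha_{ss'}=\alpha_{s'}\circ\alpha_s$. Let $E_s=A$ with left action $\alpha_s$, and define $\xi\cdot\eta=\alpha_{s'}(\xi)\eta$ for $\xi\in E_s$ and $\eta\in E_{s'}$. This is a full proper product system.

The algebras $K_p$ and $K_q$ are copies of $A$. Consider their summands $A_p=R_1$ and $A_q=R_2$, respectively. For each $r\in S$, these act on $A_r\subset E_r$ through the quotient map $R\to R/J_{n(r)}$. Since $n$ is unbounded, they generate a copy of $R$ on the direct sum of these submodules. So $\mathcal B$ is not exact.

### Row (3)

**Lemma 5.1.** *If $W$ is not thin, it has a connected lower set $Y$ such that $\pi_1(Y)$ has a unitary representation whose range contains $u_1$ and $u_2$.*

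*Proof.* Independence of two cohomology classes is detected on finitely many loops. So some connected set $Y={\downarrow}y_1\cup\dots\cup{\downarrow}y_n$ has $b_1\ge2$. Choose one with $n$ minimal. Every component $C$ of $\bigcup_{i<n}{\downarrow}y_i$ then has $b_1(C)\le1$.

Collapse the contractible subcomplex $|{\downarrow}y_n|$. By van Kampen's theorem, $\pi_1(Y)$ is a free product of copies of $\mathbb Z$ and quotients of the groups $\pi_1(C)$. For each factor, the space of homomorphisms to $\mathbb R$ has dimension at most one. So two different factors have nonzero homomorphisms $\chi_1,\chi_2$ to $\mathbb R$. Scale each so that it takes the value $1$.

Write $u_j=\exp(ih_j)$ with $h_j\in\mathbb B(H)$ self-adjoint. Represent these two factors by $g\mapsto\exp(i\chi_j(g)h_j)$, and the others trivially. ∎

Now let $Y\subset P^{-1}$ be any connected set with such a representation that is *convex*: if $x\le y\le z$ and $x,z\in Y$, then $y\in Y$. If condition (3) fails, Lemma 5.1 provides such a $Y$ which is even a lower set.

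Using a spanning tree, choose unitaries $u_{xy}$ for comparable $x,y\in Y$, with $u_{xy}u_{yz}=u_{xz}$ on chains, whose products along loops at a base point $y_0$ give the representation. Let $\mathbb K=\mathbb K(H)$. For $x\le y$ in $G$, put
$$M_{xy}=\begin{cases}\mathbb K+\mathbb Cu_{xy},&x,y\in Y,\\\mathbb K,&\text{otherwise.}\end{cases}$$
Convexity gives $M_{xy}M_{yz}=M_{xz}$. With matrix units $\varepsilon_{g,h}$ on $\ell^2(G)$, define
$$E_p=\overline{\operatorname{span}}\{M_{g,gp}\otimes\varepsilon_{g,gp}:g\in G\},\qquad A=E_e.$$
Then $E_pE_q=E_{pq}$, and both $E_p^*E_p$ and $E_pE_p^*$ lie in $A$. So $E$ is a product system of Hilbert bimodules. It is full if $Y$ is a lower set. The algebra $A$ is a countable direct sum of copies of $\mathbb K$ and $\mathbb K+\mathbb C1$, so it is separable and AF.

For $x\le y$ in $Y$, put $v_{xy}=t(u_{xy}\otimes\varepsilon_{x,y})$ and $v_{yx}=v_{xy}^*$. For comparable $x,y\in Y$ and $k\in\mathbb K$, the operator $v_{xy}$ sends $k\otimes\varepsilon_{y,e}\in E_{y^{-1}}$ to $u_{xy}k\otimes\varepsilon_{x,e}\in E_{x^{-1}}$.

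The products of the $v_{xy}$ along loops at $y_0$ lie in $\mathcal B$. They act on the reducing submodule $\mathbb K\otimes\varepsilon_{y_0,e}$ through the given representation of $\pi_1(Y)$. So a subalgebra of $\mathcal B$ maps onto $C^*(u_1,u_2)$, and $\mathcal B$ is not exact.

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

If $\mathcal T$ is good, so is $\mathcal B$, the range of a conditional expectation. For the converse we use a version of Exel's approximation property [Ex], with coefficients in the bidual.

Let $\mathcal J$ be the semilattice of constructible right ideals. Let $D_s$ be the universal C\*-algebra generated by projections $e_S$, $S\in\mathcal J$, with $e_P=1$, $e_\emptyset=0$ and $e_Se_{S'}=e_{S\cap S'}$. The maps $\beta_p(e_S)=e_{pS}$ extend to a partial action of $G$ on $D_s$, and $C_s^*(P)$ is the full C\*-algebra of the associated Hausdorff étale groupoid [CELY, §§5.5–5.6].

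Since $C_s^*(P)$ is nuclear, this groupoid is amenable [BO, Theorem 5.6.18]. Its unit space is compact, so we can normalize compactly supported approximately invariant densities and take square roots. We obtain a net of finitely supported families $(a_h^i)_{h\in G}$ of positive elements of $D_s$ with
$$\sum_h(a_h^i)^2=1,\qquad\Big\|\sum_h\big(\beta_p(a_h^i)-e_{pP}a_{ph}^i\big)^2\Big\|\to0\quad(p\in P).\tag{6.1}$$

For $S\in\mathcal J$, let $z_S\in\mathcal B^{**}\subset\mathcal T^{**}$ be the support projection of the ideal $J_S=\{b\in\mathcal B:bQ_S=b\}$. Since $J_S\cap J_{S'}=J_{S\cap S'}$, there is a unital homomorphism $z:D_s\to\mathcal T^{**}$ with $z(e_S)=z_S$.

Let $\xi\in E_p$. By (2.1), every $x\in t(\xi)J_S$ satisfies $xx^*\in J_{pS}$, and every $x\in J_{pS}t(\xi)$ satisfies $x^*x\in J_S$. Hence $t(\xi)z_S=z_{pS}t(\xi)z_S=z_{pS}t(\xi)$. Therefore
$$t(\xi)z(d)=z(\beta_p(d))t(\xi)\qquad(d\in D_s).\tag{6.2}$$

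Let $\mathcal T^{**}\subset\mathbb B(\mathcal K)$ be the universal representation. Let $\Delta:\mathcal T\to\mathcal T\otimes C_r^*(G)$ be the reduced gauge coaction, so that $\Delta(t(\xi))=t(\xi)\otimes\lambda_p$. Define isometries $V_i:\mathcal K\to\mathcal K\otimes\ell^2(G)$ by $V_i=\sum_hz(a_h^i)\otimes\delta_h$. With $d_h=\beta_p(a_h^i)-e_{pP}a_{ph}^i$, equation (6.2) gives
$$\Delta(t(\xi))V_i-V_it(\xi)=\sum_hz(d_h)t(\xi)\otimes\delta_{ph},$$
$$\Delta(t(\xi)^*)V_i-V_it(\xi)^*=-\sum_ht(\xi)^*z(d_h)\otimes\delta_h.$$
Both tend to zero in norm, by (6.1). Consequently $V_i^*\Delta(x)V_i\to x$ in norm for every $x\in\mathcal T$.

Let $F$ be the support of $a^i$. The map $x\mapsto V_i^*\Delta(x)V_i\in\mathcal T^{**}$ factors, by completely positive contractions, through the C\*-algebra
$$\mathcal M_F=\{(x_{g,h})_{g,h\in F}:x_{g,h}\in\mathcal T^{gh^{-1}}\}.$$
If $\mathcal B$ is good, then $\mathcal M_F$ is good by induction on $|F|$. For the inductive step, apply Lemma 2.1 to $C=\mathcal M_{F\setminus\{h\}}\oplus\mathcal B$ and the off-diagonal part of column $h$.

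If $\mathcal B$ is exact, the maps $\mathcal M_F\to\mathbb B(\mathcal K)$ are nuclear. So the inclusion $\mathcal T\subset\mathbb B(\mathcal K)$ is nuclear, and $\mathcal T$ is exact.

If $\mathcal B$ is nuclear, the inclusion $\mathcal T\subset\mathcal T^{**}$ is nuclear. For every C\*-algebra $C$, the injection $\mathcal T\otimes_{\max}C\to\mathcal T^{**}\otimes_{\max}C$ then factors through $\mathcal T\otimes_{\min}C$. So $\mathcal T$ is nuclear. ∎

## 7. Examples and proof of Corollary C

If any two principal left ideals meet, then every nonempty left ideal is directed, hence contractible. So condition (3) holds for every such monoid, including all abelian monoids and all $ax+b$ monoids of integral domains.

All monoids in Corollary C have nuclear $C_s^*(P)$. For Baumslag–Solitar and right-angled Artin monoids see [HNSY]. The others embed in solvable groups. It therefore suffices to consider cores.

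Baumslag–Solitar and right-angled Artin monoids are right LCM [KLS, §6.3; CL], and both classes are closed under taking opposites. So their finite intersections of principal left ideals are empty or principal. By the nerve theorem, $|Pp_1\cup\dots\cup Pp_n|$ is homotopy equivalent to the nerve of the family $(Pp_i)$.

**A tree criterion.** For such a monoid, suppose that $G$ acts on the right on a tree whose vertices are the cosets $Cg$ of certain subgroups $C$. Assume that:

* (i) $Pc\cap Pc'\cap C\ne\emptyset$ for all $c,c'\in C$;
* (ii) the cosets meeting $P$ span a subtree $\Sigma$.

By (i), finitely many ideals $Pp_i$ meet if and only if the subtrees $\Sigma p_i$ meet. A second use of the nerve theorem shows that every finitely generated left ideal is homotopy equivalent to a forest. Every cycle lies in a finitely generated left ideal, so all left ideals have $b_1=0$.

**Part 1.** Let $a,b$ be the standard generators, with $a$ the stable letter. Use the Bass–Serre tree, whose vertices are the cosets $\langle b\rangle g$. Condition (i) is clear. Condition (ii) holds because $g$ and $bg$ lie in the same vertex, while $g$ and $ag$ lie in adjacent vertices.

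**Part 2.** A graph is chordal if it has no induced cycle of length at least four. Its maximal cliques then form the vertices of a tree in which the cliques containing any given vertex span a subtree [Ga]. The Artin group is the fundamental group of the corresponding tree of free abelian groups, and we use its Bass–Serre tree.

Condition (i) is clear. The cosets containing a given $g$ form a translate of the clique tree, and $g$ and $vg$ share a coset for each generator $v$. This gives (ii).

Conversely, let $v_1,\dots,v_n$ be an induced cycle, with $n\ge4$. Consider the left ideal generated by
$$v_2,\qquad v_n,\qquad v_jv_1^k\quad(3\le j\le n-1,\ \ k=0,1,2).$$
Two distinct standard generators have a common left multiple exactly when they are adjacent. By cancellation, elements $v_jv_1^k$ with different values of $k$ have no common left multiple. Also $Pv_l\cap Pv_1^k=Pv_lv_1^k$ for $l\in\{2,n\}$. So the nerve consists of three paths of length $n-2$ from $v_2$ to $v_n$, disjoint except at their ends. It is connected and has $b_1=2$.

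**Part 3.** Let $R$ be the ring of integers. The monoid $R\rtimes R^\times$ satisfies independence [Li, Lemma 2.30]. So a nonempty $pP\cap qP$ is finitely generated only if it is principal.

These intersections have the form $(x+I)\times(I\setminus\{0\})$, where $I=aR\cap cR$, and all nonzero $a,c\in R$ occur. Such an intersection is principal exactly when $I$ is. All these ideals $I$ are principal exactly when $R$ has unique factorization, that is, class number one.

**Part 4.** The set
$$Y=\{x\in-\mathbb N^3:x_1+x_2+x_3\in\{-2,-3\}\}$$
is convex. Its complex is a connected graph with 16 vertices and 18 edges, so $\pi_1(Y)\cong\mathbb F_3$. The last construction of Section 5 gives a system of Hilbert bimodules with AF coefficients and a non-exact core. ∎

Part 4 shows that fullness cannot be removed from row (3), or from the theorem on abelian monoids in [KLS]. We do not determine here the exact condition on $P$ for non-full systems of bimodule type.
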